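# A sharp sphere theorem for normal curvature below $\sqrt{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a closed connected manifold of dimension $n\ge3$ be immersed in a Euclidean unit ball with normal curvature less than $\sqrt{3/2}$. We prove that it is embedded and simply connected, and that it is either homeomorphic to $S^n$ or has the integral cohomology ring of a projective plane. The constant is sharp in every dimension. Together with a construction from Clifford modules, this determines the minimal normal curvature of $S^p\times S^q$ whenever $S^p$ has $q$ independent vector fields. It also determines that of $\mathbb{CP}^3$, $\mathbb{HP}^3$, $SU(3)$ and $SU(3)/SO(3)$.

## 1. Introduction

For a smooth immersion $f:X\to\mathbb B^N$ into the closed unit ball, with second fundamental form $A$, put
$$\kappa(f)=\sup_{|v|=1}|A(v,v)|,\qquad \mathcal C_N(X)=\inf_f\kappa(f).$$
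The study of $\mathcal C_N$ is due to Gromov [G].

### Known results

* For large $N$, $\mathcal C_N(T^n)=\sqrt{3n/(n+2)}$ (Gromov [G], Petrunin [P1]).
* If $X$ is closed and $\kappa(f)<\sqrt{4/3}$, then $X$ is homeomorphic to a sphere (Petrunin [P2]), and in fact diffeomorphic to one (Chodosh–Li [CL]). The four projective planes attain $\sqrt{4/3}$. Petrunin asked whether the Veronese embeddings of $\mathbb{RP}^k$, $\mathbb{CP}^k$ and $\mathbb{HP}^k$ are also optimal for $k\geq 3$.
* Chodosh and Li [CL] proved that $\mathcal C_N(S^p\times S^1)=\sqrt{3/2}$ for $N\ge 2p+4$. Their lower bound applies to manifolds that admit no metric of positive sectional curvature. For $p\geq q$ and large $N$ they also proved $\mathcal C_N(S^p\times S^q)\le\sqrt{(2q+1)/(q+1)}$.
* Chow and Wan [CW2] used Ricci flow with surgery to show that a closed orientable *three*-manifold with $\kappa<\sqrt{3/2}$ is $S^3$. They also classified those with $\kappa=\sqrt{3/2}$, and answered Petrunin's question for $\mathbb{RP}^3$. In [CW1] they obtained the Veronese bound for $\mathbb{CP}^k$ and $\mathbb{HP}^k$ under an extra hypothesis: the induced metric must be almost Hermitian, or almost quaternion-Hermitian, with harmonic fundamental form.

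### New results

**Theorem A.** *Let $X$ be a connected manifold of dimension $n\ge3$, and let $f:X\to\mathbb B^N$ be an immersion with complete induced metric and $\kappa(f)<\sqrt{3/2}$. Then $X$ is compact and simply connected, $f$ is an embedding, and one of the following holds:*

1. *$X$ is homeomorphic to $S^n$;*
2. *$n\in\{4,8,16\}$ and $H^*(X;\mathbb Z)\cong\mathbb Z[x]/(x^3)$.*

Both cases occur. The immersion of $S^{n-1}\times S^1$ in [CL] and its coverings show that each conclusion fails at $\kappa=\sqrt{3/2}$, in every dimension. So $\sqrt{3/2}$ is the optimal constant in the topological sphere theorem for all $n\ge3$ other than $4,8,16$. Previously this was known only for $n=3$.

Let $\rho$ be the Hurwitz–Radon function: $\rho(2^{4a+b}\cdot\text{odd})=8a+2^b$ for $0\le b\le3$.

**Theorem B.** *We have $\mathcal C_N(X)=\sqrt{3/2}$ in each of the following cases:*

1. *$X=S^p\times S^q$ with $2\le q<\rho(p+1)$, and $N\ge 2p+q+3$;*
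2. *$X$ is one of the Clifford $S^{l-1}$-bundles over $S^q$ defined in Section 6, with $l>q\geq 1$ and $l\ge3$, and $N\ge 2l+q+1$;*
3. *$X=\mathbb{CP}^3$ and $N\ge15$, or $X=\mathbb{HP}^3$ and $N\ge27$;*
4. *$X=SU(3)$ and $N\ge18$, or $X=SU(3)/SO(3)$ and $N\ge12$.*

Case 1 includes $S^3\times S^2$, $S^3\times S^3$ and $S^7\times S^7$, and infinitely many $p$ for every $q$. For these products the upper bound of [CL] is therefore not optimal. Case 3 answers Petrunin's question for $\mathbb{CP}^3$ and $\mathbb{HP}^3$.

Theorem A also gives $\mathcal C_N(S^2\times S^2)\ge\sqrt{3/2}$. We do not determine this value, nor the smooth structure of $X$ in Theorem A.

### Method

Petrunin's proof in [P2] uses the bow lemma and the fact that a small ball contains no large triangle. We start from the same idea, with the tetrahedron in place of the triangle.

After scaling, the points that complete a pair $(a,b)$ to an intrinsic equilateral triangle of side nearly $\pi$ lie in a disjoint union of convex sets. Homologically they can thus be enclosed in a set of codimension $n$. Off this set there is a real-valued angle function which changes sign when $a$ and $b$ are exchanged, and the theorem follows from this symmetry. A related winding argument appears in Petty's work on equilateral sets in normed spaces [Pe].

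We use duality in the following form [B, VI.8]. If $L$ is a compact subset of an oriented $k$-manifold $M$, then
$$H_i(M,M\setminus L)\cong\check H^{k-i}(L),\tag{1}$$
naturally in $L$. With $\mathbb F_2$ coefficients no orientation is needed.

## 2. Preimages of small balls

In proving Theorem A we may **assume that $X$ is simply connected**. Indeed, once the lift of $f$ to the universal cover is known to be injective, the covering is trivial.

Choose $R\geq\kappa(f)$ with $5/4<R^2<3/2$, and replace $f$ by $Rf$. Then
$$|f|\le R,\qquad |A(v,v)|\le|v|^2 .$$
Since $\frac83R^2<4$, we can fix $0<r<\pi$ such that $s=2\sin(r/2)$ satisfies $s^2>\frac83R^2$. Put
$$\tau=\sqrt{4R^2-\tfrac54s^2},\qquad\delta=\arcsin\tau .$$
Then $0<\tau<s/2<1$, and so
$$\delta<r/2.\tag{2}$$
We write $d$ for the intrinsic distance on $X$, and $d_a=d(a,\cdot)$.

**Lemma 1.** *Let $\gamma$ be the image under $f$ of a unit speed geodesic.*

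(a) *$|\gamma(t)-\gamma(0)|\ge2\sin(t/2)$ for $0\le t\le2\pi$.*

(b) *The injectivity radius of $X$ is at least $\pi$.*

(c) *Let $u\in\mathbb R^N$ satisfy $\gamma(0)-u\perp\gamma'(0)$, and let $0\le t\le\pi/2$. Then $|\gamma(t)-u|\ge\sin t$. If also $|\gamma(0)-u|\ge1$, then $|\gamma(t)-u|\ge1$.*

*Proof.* Since $|\gamma''|\le1$, the angle between $\gamma'(t_1)$ and $\gamma'(t_2)$ is at most $|t_1-t_2|$. Hence
$$\langle\gamma(t)-\gamma(0),\gamma'(t/2)\rangle\ge\int_0^t\cos(x-t/2)\,dx=2\sin(t/2),$$
which proves (a).

By (a), there is no geodesic loop of length less than $2\pi$. By the Gauss equation, the sectional curvature is at most $1$. Klingenberg's lemma now gives (b).

In (c), the component of $\gamma(t)-u$ along $\gamma'(0)$ is at least $\sin t$. If $|\gamma(0)-u|\geq1$, its component in the orthogonal direction of $\gamma(0)-u$ is at least $1-\int_0^t\sin x\,dx=\cos t$. ∎

When $d(x,y)<\pi$, let $[x,y]$ be the unique minimizing segment. It depends continuously on its endpoints. For $u\in\mathbb R^N$ put
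$$D(u)=\{x\in X:|f(x)-u|\le\tau\},\qquad F_u=\tfrac12|f-u|^2 .$$
For a unit tangent vector $v$ we have
$$\nabla^2F_u(v,v)=1+\langle f-u,A(v,v)\rangle\ge1-|f-u|.\tag{3}$$

**Lemma 2.** *The components of $D(u)$ are compact and convex, and distinct components are at distance at least $\pi$. Each component contains exactly one critical point of $F_u$, called its* centre*, and lies within distance $\delta$ of that point.*

*Proof.* Let $x,y\in D(u)$ with $d(x,y)<\pi$. Suppose that $[x,y]\not\subset D(u)$. Then $F_u|_{[x,y]}$ has an interior maximum, where $|f-u|\ge1$ by (3). One endpoint is within $\pi/2$ of this maximum, so Lemma 1(c) gives $|f-u|\ge1$ at that endpoint. This is a contradiction, so $[x,y]\subset D(u)$. Moreover $d(x,y)\le2\delta$ by Lemma 1(a).

It follows that $\{y\in D(u):d(x,y)<\pi\}$ is connected, compact, and open in $D(u)$. It is therefore the component of $x$. This proves the first sentence.

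A minimum point $o$ of $F_u$ on a component is a local minimum on $X$, hence critical. It is the only critical point in the component, by (3) and convexity. A segment from $o$ to another point of the component stays in $D(u)$, so its length is at most $\delta$ by Lemma 1(c). ∎

The centre of the component of $D(u)$ containing $x$ depends continuously on the pair $(u,x)$. To see this, let $(u_i,x_i)\to(u,x)$ with $x_i\in D(u_i)$. Any limit point of the corresponding centres is a critical point of $F_u$ in $D(u)$ within distance $\delta$ of $x$, and there is only one such point.

## 3. Equilateral triangles and the angle function

Let $E=\{(a,b)\in X\times X:d(a,b)=r\}$. We call its elements *edges*. The midpoint map $m:E\to X$ identifies $E$ with the unit tangent bundle of $X$. Under this identification, the involution $\sigma(a,b)=(b,a)$ is the antipodal map on each fibre. For $e=(a,b)\in E$ put
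$$C(e)=\{c\in X:d(a,c)=d(b,c)=r\},\qquad u(e)=-\tfrac12\big(f(a)+f(b)\big).$$

If $d(x,y)=r$, then $\langle f(x),f(y)\rangle\le R^2-s^2/2$ by Lemma 1(a). So for $c\in C(e)$,
$$\big|f(c)+\tfrac12f(a)+\tfrac12f(b)\big|^2\le\tfrac32R^2+\tfrac52\big(R^2-\tfrac12s^2\big)=\tau^2 .$$
That is,
$$C(e)\subset D(u(e)).\tag{4}$$

Let $o(e,c)$ be the centre of the component of $D(u(e))$ containing $c$, and put
$$O(e)=\{o(e,c):c\in C(e)\},\qquad K(e)=\bigcup_{c\in C(e)}[c,o(e,c)].$$
These sets may be empty, and they are unchanged when $e$ is replaced by $\sigma e$.

Every point of $K(e)$ is within $\delta$ of $C(e)$. Every point of $[a,b]$ is within $r/2$ of $a$ or of $b$, so it is at distance at least $r/2$ from $C(e)$. By (2),
$$K(e)\cap[a,b]=\emptyset,\qquad d(m(e),z)<2r\ \text{ for all }z\in K(e).\tag{5}$$

Let $Z$ be either a fibre of $m$ or, if $X$ is compact, all of $E$. Since $n\geq3$, in both cases $Z$ is a closed simply connected manifold. Put
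$$P=Z\times X,\qquad \mathcal K=\{(e,z)\in P:z\in K(e)\},\qquad\mathcal O=\{(e,z)\in P:z\in O(e)\},$$
and let $P'=P\setminus\mathcal K$. The involution $\sigma$ acts on these spaces through the first factor. By continuity of centres, $\mathcal K$ and $\mathcal O$ are compact, and sliding along segments deformation retracts $\mathcal K$ onto $\mathcal O$.

The set $\mathcal O$ is contained in
$$\mathcal M=\{(e,z)\in P:\ |f(z)-u(e)|<1,\ \nabla F_{u(e)}(z)=0\}.$$
By (3) and the implicit function theorem, $\mathcal M$ is a submanifold of codimension $n$, and $\mathcal M\to Z$ is a local diffeomorphism. In particular $\mathcal M$ is orientable. Applying (1) in $P$ and in $\mathcal M$ gives
$$H_k(P,P')\cong\check H^{\dim P-k}(\mathcal K)\cong\check H^{\dim P-k}(\mathcal O)\cong H_{k-n}(\mathcal M,\mathcal M\setminus\mathcal O).\tag{6}$$
This group vanishes for $k<n$. Since $n\ge3$, the space $P'$ is connected and $H_1(P';\mathbb Z)=0$.

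**Lemma 3.** *There is a continuous function $\vartheta:P'\to\mathbb R$ such that $\vartheta\circ\sigma=-\vartheta$ and*
$$|\vartheta(a,b,z)|<\pi/4\ \Longrightarrow\ d(a,z)<r.$$

*Proof.* The complex-valued function
$$\zeta(a,b,z)=\big(2r-d_a(z)-d_b(z)\big)+i\big(d_b(z)-d_a(z)\big)$$
vanishes only when $z\in C(a,b)$. So it is nowhere zero on $P'$, and since $H_1(P')=0$ it has a continuous argument $\vartheta$ there.

By (5), the connected set $\{(e,m(e)):e\in Z\}$ lies in $P'$. On it $\zeta=r$, so we can normalize $\vartheta$ to vanish there. Then $\zeta\circ\sigma=\bar\zeta$ gives $\vartheta\circ\sigma=-\vartheta$.

If $|\vartheta|<\pi/4$, then $\operatorname{Re}\zeta>|\operatorname{Im}\zeta|$. This says that $\max(d_a(z),d_b(z))<r$. ∎

**Proposition 4.** *Any two points of $X$ are at distance less than $2r$. Hence $X$ is compact and $f$ is an embedding.*

*Proof.* Suppose that $d(x,z)\ge2r$, and take $Z=m^{-1}(x)\cong S^{n-1}$. By (5), $Z\times\{z\}\subset P'$. The function $\vartheta(\cdot,z)$ is odd on the connected space $Z$, so it vanishes at some edge $(a,b)$. Then
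$$d(x,z)\le d(x,a)+d(a,z)<3r/2,$$
a contradiction. Compactness follows from completeness. Injectivity follows from Lemma 1(a), because $2r<2\pi$. ∎

It remains to compute the cohomology of $X$. **From now on $Z=E$.**

## 4. An edge with at most one centre

Fix $a\in X$ and let $Y=\{d_a=r\}$, a smooth $(n-1)$-sphere. For $b\in Y$, let $V_b$ be the component of $\{y\in Y:d_b(y)<r\}$ containing $b$. Boundaries of subsets of $Y$ are taken in $Y$. Thus $\partial V_b\subset C(a,b)$.

**Lemma 5.** *Let $b\in Y$ and $e=(a,b)$. Every component of $D(u(e))$ that meets $C(e)$ also meets $\partial V_b$.*

*Proof.* Let $L$ be the component of $\{d_a<r,\ d_b<r\}\subset X$ that contains the interior of the segment $[a,b]$. Put $C_0=\overline L\cap C(e)$.

*Step 1: $C_0\subset\partial V_b$.* On the set $G=\{d_a\le r,\ d_b\le r\}\setminus\{a,b\}$, both distance functions are smooth. Their gradients are distinct there: equality at $x$ would give $|d_a(x)-d_b(x)|=r$, and hence $x\in\{a,b\}$. So the vector field
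$$W=\frac{\nabla d_a-\nabla d_b}{1-\langle\nabla d_a,\nabla d_b\rangle}$$
is smooth near $G$, and it satisfies $Wd_a=1$ and $Wd_b=-1$.

For $x\in L\setminus[a,b]$, follow the flow of $W$ for time $r-d_a(x)$. Since $d_a(x)+d_b(x)>r$, the trajectory stays in a compact subset of $G$. It ends at a point $\Pi(x)\in Y$ with
$$d_b(\Pi(x))=d_a(x)+d_b(x)-r<r .$$
This formula shows that $\Pi$ extends continuously to $L$, with value $b$ on $L\cap[a,b]$. Since $L$ is connected, $\Pi(L)\subset V_b$.

If $x_i\in L$ and $x_i\to c\in C_0$, then the flow times tend to zero, so $\Pi(x_i)\to c$. Hence $c\in\partial V_b$.

*Step 2.* Suppose that $c\in C(e)$ lies in a component of $D(u(e))$ that misses $C_0$. We derive a contradiction.

The compact set $K_0=\bigcup_{c'\in C_0}[c',o(e,c')]$ deformation retracts onto a finite set. Since $n\geq3$, (1) gives $H_2(X,X\setminus K_0)=0$, and hence $H_1(X\setminus K_0)=0$.

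Define $h:X\setminus C_0\to\mathbb R/\mathbb Z$ by
$$h=\frac{r-d_b}{2r-d_a-d_b}\ \text{ on }L,\qquad h=0\ \text{ elsewhere}.$$
This map is continuous, because at a point of $\overline L\setminus(L\cup C_0)$ exactly one of $d_a,d_b$ equals $r$.

Consider the loop $[a,b]\cup[b,c]\cup[c,a]$. Its first side misses $K_0$ by (5). Its other two sides lie within distance $r<\pi$ of $c$, so they miss $K_0$ by Lemma 2.

Along $[a,b]$ we have $h=d_a/r$, which winds once around $\mathbb R/\mathbb Z$. For $x\in[b,c]$ with $x\ne c$, we have $x\notin[a,c]$, and so
$$d_a(x)>r-d(x,c)=d_b(x).$$
Thus $h\ne\frac12$ on $[b,c]$, and likewise on $[c,a]$. So $h$ has degree one on the loop. This contradicts $H_1(X\setminus K_0)=0$. ∎

We use two classical facts from general topology [K, §§46, 57]:

* If $V$ is a connected subset of a connected space $Y$, and $\Omega$ is a component of $Y\setminus V$, then $Y\setminus\Omega$ is connected.
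* A sphere of dimension at least two is *unicoherent*: if it is the union of two closed connected sets, their intersection is connected.

**Lemma 6.** *For some $b\in Y$, the set $O(a,b)$ has at most one point.*

*Proof.* If $V_b=Y$ for some $b$, then $C(a,b)$ is empty and we are done. Otherwise, consider all pairs $(b,\Omega)$, where $b\in Y$ and $\Omega$ is a nonempty compact connected subset of $Y\setminus V_b$.

The set $\{(b,y):y\in V_b\}$ is open in $Y\times Y$, since $d_b$ stays bounded away from $r$ along a path in $V_b$ from $b$ to $y$. So our pairs form a compact space, with the Hausdorff topology on the sets $\Omega$. The volume of $\Omega$ in $Y$ is upper semicontinuous. Choose a pair $(b,\Omega)$ that maximizes it. After enlarging $\Omega$, we may assume that it is a component of $Y\setminus V_b$.

By the two facts above, $\partial\Omega=\Omega\cap\overline{Y\setminus\Omega}$ is connected. Since $Y$ is locally connected, $\partial\Omega\subset\partial V_b$. By (4), $\partial\Omega$ lies in a single component of $D(u(a,b))$.

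Suppose that $O(a,b)$ has two or more points. By Lemma 5, some $c\in\partial V_b$ lies in a different component. Then $d(c,\partial\Omega)\ge\pi>r$. Also $c\notin\Omega$, because $\Omega\cap\overline{V_b}\subset\partial\Omega$.

The connected set $\overline{V_c}$ contains $c$ and misses $\partial\Omega$, so it misses $\Omega$. For small $\varepsilon>0$, the closed $\varepsilon$-neighbourhood of $\Omega$ in $Y$ is then connected, misses $V_c$, and has larger volume than $\Omega$. This contradicts maximality. ∎

**Proposition 7.** *Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z/t$.*

(a) *Restriction $H^k(P;\Lambda)\to H^k(P';\Lambda)$ is injective for $k\le n-1$ and bijective for $k\le n-2$.*

(b) *A class in $H^n(P;\Lambda)$ that vanishes on $P'$ and on a fibre $\{e\}\times X$ is zero.*

(c) *A class in $H^n(P;\mathbb Z/t)$ that vanishes on $P'$ is the reduction of an integral class.*

*Statements* (a) *and* (b) *also hold for the pair $(P/\sigma,P'/\sigma)$ with $\mathbb F_2$ coefficients.*

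*Proof.* By (6), $H_k(P,P')=0$ for $k<n$, and $H_n(P,P')$ is free abelian on the components of $\mathcal M$ that are contained in $\mathcal O$. Such a component is compact, so it is a covering space of $E$. By Lemma 6 there is at most one such component, and it has one sheet.

Suppose there is one, and call it $\Sigma$. Then $\Sigma$ is the graph of a smooth map $E\to X$. By naturality of (1), the map
$$H_n(P,P')\to H_n(P,P\setminus\Sigma)\cong\mathbb Z$$
is an isomorphism. A fibre $\{e\}\times X$ meets $\Sigma$ transversally in one point, so it represents a generator.

Thus $H_n(P,P')$ is either zero or infinite cyclic, generated by a fibre. By universal coefficients,
$$H^k(P,P';\Lambda)=0\ \text{ for }k<n,\qquad H^n(P,P';\Lambda)=\operatorname{Hom}(H_n(P,P'),\Lambda).$$
Statements (a)–(c) now follow from the exact sequence of the pair.

All the constructions are $\sigma$-invariant. So the same argument applies over $E/\sigma$, using duality mod 2. ∎

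## 5. Proof of Theorem A

For $\alpha\in H^p(X;\Lambda)$, put
$$\bar\alpha=1\times\alpha-m^*\alpha\times1\in H^p(E\times X;\Lambda).$$
The same formula defines a class $\bar\alpha$ on $P/\sigma=(E/\sigma)\times X$. Let $w\in H^1(P/\sigma;\mathbb F_2)$ be the class of the double cover $P\to P/\sigma$.

**Lemma 8.** *Let $\alpha,\beta$ be classes on $X$ with degrees between $1$ and $n-2$, and let $p=\deg\alpha$.*

(a) *The product $\bar\alpha\bar\beta$ vanishes on $P'$.*

(b) *If $\Lambda=\mathbb F_2$, the class $\mathcal S(\alpha)=\sum_{i=0}^pw^{p-i}\,Sq^i\bar\alpha$ vanishes on $P'/\sigma$.*

*Proof.* The open sets $P_\pm=\{\pm\vartheta>-\pi/4\}$ cover $P'$ and are exchanged by $\sigma$. We first show that
$$\bar\alpha|_{P_+}=0,\qquad\bar\alpha|_{P_-}=0.\tag{7}$$

On $P_+\cap P_-$ we have $d(a,z)<r$ by Lemma 3. So the maps from $P_+\cap P_-$ to $X$ that send $(a,b,z)$ to $z$, to $a$ and to $m(a,b)$ are homotopic along segments. Hence $\bar\alpha$ vanishes on $P_+\cap P_-$. By Mayer–Vietoris, there is $\lambda\in H^p(P';\Lambda)$ with
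$$\lambda|_{P_+}=\bar\alpha|_{P_+},\qquad\lambda|_{P_-}=0 .$$

The map $m\times\mathrm{id}:P\to X\times X$ is an oriented $S^{n-1}$-bundle, and $p\le n-2$. By the Gysin sequence and Proposition 7(a), $\lambda$ is pulled back from $X\times X$. Since $m\circ\sigma=m$, we get $\sigma^*\lambda=\lambda$. So $\lambda$ also vanishes on $\sigma(P_-)=P_+$. This proves the first half of (7), and the second half follows by applying $\sigma$.

Part (a) follows, since $\bar\alpha$ vanishes on $P_+$ and $\bar\beta$ vanishes on $P_-$.

For (b) we use Steenrod's construction of the squares [H, §4.L]. Let $\mathsf K=K(\mathbb F_2,p)$, with fundamental class $\iota$. There is a reduced class $\Gamma$ of degree $2p$ on $S^\infty_+\wedge_{\mathbb Z/2}(\mathsf K\wedge\mathsf K)$ whose pullback to $\mathbb{RP}^\infty\times\mathsf K$ under the diagonal is $\sum_i w^{p-i}\times Sq^i\iota$.

Choose an equivariant map $\psi:P'\to S^\infty$. For any map $\phi:P'\to\mathsf K$, the formula
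$$x\mapsto[\psi(x),\phi(x),\phi(\sigma x)]$$
defines a map on $P'/\sigma$. Its homotopy class depends only on that of $\phi$.

If we represent $\bar\alpha$ by a $\sigma$-invariant map $\phi$, then $\Gamma$ pulls back to $\mathcal S(\alpha)$. On the other hand, $\phi$ is null-homotopic on $P_+$ by (7). Cutting off the null-homotopy deforms $\phi$ to a map that sends $\{\vartheta\ge0\}$ to the base point. For this choice, one of $\phi(x)$, $\phi(\sigma x)$ is always the base point, so the displayed map is constant. Hence $\mathcal S(\alpha)$ vanishes on $P'/\sigma$. ∎

### Cohomology mod 2

Let $0\ne\alpha\in H^p(X;\mathbb F_2)$ with $0<p\le n/2$. Since $X$ is simply connected, $p\geq2$, and hence $p\le n-2$.

Restrict $\mathcal S(\alpha)$ to $\mathbb{RP}^{n-1}\times X$, where $\mathbb{RP}^{n-1}$ is a fibre of $E/\sigma\to X$. The result is $\sum_i w^{p-i}\times Sq^i\alpha$, which has the nonzero Künneth component $w^p\times\alpha$. So $\mathcal S(\alpha)\neq0$.

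By Lemma 8(b) and Proposition 7(a), this forces $2p=n$. By Proposition 7(b), the restriction of $\mathcal S(\alpha)$ to a fibre $X$ is then nonzero. This restriction is $\alpha^2$. So the additive map $\alpha\mapsto\alpha^2$ embeds $H^{n/2}(X;\mathbb F_2)$ in $H^n(X;\mathbb F_2)=\mathbb F_2$. With Poincaré duality we obtain
$$H^p(X;\mathbb F_2)=0\ \text{ for }p\notin\{0,\tfrac n2,n\},\qquad\dim H^{n/2}(X;\mathbb F_2)\le1.\tag{8}$$

### There is no torsion

Suppose that $H^j(X;\mathbb Z)$ has torsion. The torsion subgroups of $H^j$ and $H^{n+1-j}$ are isomorphic, and $H_1(X)=0$. So we may assume $3\le j\le(n+1)/2$, which implies $j\le n-2$.

Let $\beta$ generate a direct summand $\mathbb Z/t$ of $H^j(X;\mathbb Z)$, where $t$ is a power of a prime $\ell$. Then $\beta$ is nonzero mod $\ell$, and $H^{j-1}(X;\mathbb F_\ell)\ne0$. By (8), $\ell$ is odd.

For any nonzero $\eta\in H^p(X;\mathbb F_\ell)$ with $p$ even and $0<p\le n-2$, we have
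$$\bar\eta^2\ne0\ \text{ in }H^{2p}(P;\mathbb F_\ell).\tag{9}$$
Indeed, the component of $\bar\eta^2$ in $H^p(E)\otimes H^p(X)$ is $-2\,m^*\eta\otimes\eta$, and $m^*\eta\neq0$ by the Gysin sequence.

If $j$ is odd, take $\eta$ of degree $j-1$. Then $\bar\eta^2$ has degree at most $n-1$, and it vanishes on $P'$ by Lemma 8(a). So it is zero by Proposition 7(a), contradicting (9).

If $j$ is even, choose $\alpha\in H^{j-1}(X;\mathbb Z/t)$ with integral Bockstein $\beta$. The mod $t$ class $\bar\alpha\bar\beta$ has degree $2j-1\le n$, and it vanishes on $P'$ by Lemma 8(a). By Proposition 7(a) or (c), it is the reduction of an integral class. So its integral Bockstein, which is $\bar\beta^2$, is zero. Reducing mod $\ell$ contradicts (9).

### Conclusion

We have shown that $H^*(X;\mathbb Z)$ is free. By (8), its rank is $2$ or $3$.

If the rank is $2$, then $X$ is a simply connected homology sphere. It is homeomorphic to $S^n$ by the generalized Poincaré conjecture (Smale, Freedman, Perelman).

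If the rank is $3$, Poincaré duality gives $H^*(X;\mathbb Z)\cong\mathbb Z[x]/(x^3)$. Then $X$ is homotopy equivalent to a complex $S^{n/2}\cup e^n$ whose attaching map has Hopf invariant $\pm1$. By Adams's theorem [A], $n\in\{4,8,16\}$.

Together with Proposition 4, this proves Theorem A. ∎

## 6. Proof of Theorem B

### Clifford sphere bundles

Let $q\geq 1$ and $l\geq 2$. A *Clifford system* is a linear map $x\mapsto T_x$ from $\mathbb R^{q+1}$ to the symmetric $2l\times2l$ matrices such that $T_x^2=|x|^2I$. If $x\perp v$, then $T_x$ and $T_v$ anticommute. So for unit $x$, both eigenspaces of $T_x$ have dimension $l$. Hence
$$M=\{(x,y)\in S^q\times S^{2l-1}:T_xy=y\}$$
is an $S^{l-1}$-bundle over $S^q$, which we call a *Clifford sphere bundle*. These bundles occur as focal manifolds in [FKM].

**Proposition 9.** *The embedding $f(x,y)=\frac1{\sqrt3}(x,\sqrt2\,y)$ of $M$ in the unit sphere of $\mathbb R^{2l+q+1}$ has $\kappa(f)\le\sqrt{3/2}$.*

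*Proof.* Fix $(x,y)\in M$. Take real numbers $a,b$, a unit vector $v\perp x$, and a unit vector $\xi\perp y$ with $T_x\xi=\xi$. Since $T_v$ exchanges the eigenspaces of $T_x$, the vectors $y,\xi,T_vy,T_v\xi$ are orthonormal. Consider the curve
$$x(t)=\cos(at)\,x+\sin(at)\,v,$$
$$y(t)=\big(\cos\tfrac{at}2\,I+\sin\tfrac{at}2\,T_v\big)\big(\cos(bt)\,y+\sin(bt)\,\xi\big).$$
It lies in $M$, by the relations $T_v^2=I$ and $T_xT_v=-T_vT_x$. At $t=0$,
$$\dot x=av,\qquad\dot y=\tfrac a2T_vy+b\xi,\qquad\ddot x=-a^2x,\qquad\ddot y=-\big(\tfrac{a^2}4+b^2\big)y+ab\,T_v\xi .$$
Every tangent vector to $M$ at $(x,y)$ arises in this way. For $\gamma(t)=(x(t),\sqrt2\,y(t))$ we get, at $t=0$,
$$|\dot\gamma|^2=\tfrac32a^2+2b^2,\qquad|\ddot\gamma|^2=\tfrac98a^4+3a^2b^2+2b^4=\tfrac12|\dot\gamma|^4 .$$
The vector $A(\dot\gamma,\dot\gamma)$ is the normal part of $\ddot\gamma$. So $\sqrt3f$ has normal curvature at most $1/\sqrt2$, and $\kappa(f)\leq\sqrt{3/2}$. ∎

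### Upper bounds

Case 2 is Proposition 9.

For case 1, let $l=p+1$. Since $q+1\le\rho(l)$, the Hurwitz–Radon theorem gives a linear family of $l\times l$ matrices $J_x$, $x\in\mathbb R^{q+1}$, with $J_x^TJ_x=|x|^2I$. Then
$$T_x=\begin{pmatrix}0&J_x^T\\J_x&0\end{pmatrix}$$
is a Clifford system whose bundle $M$ is trivial. The embedding of Proposition 9 becomes
$$S^q\times S^p\to\mathbb R^{2p+q+3},\qquad(x,z)\mapsto\tfrac1{\sqrt3}\,(x,\ z,\ J_xz).$$

For case 3, use the Veronese embeddings of $\mathbb{CP}^3$ and $\mathbb{HP}^3$ in the unit spheres of $\mathbb R^{15}$ and $\mathbb R^{27}$. They have $\kappa=\sqrt{3/2}$; see [P2].

For case 4, the group $SU(3)\subset\mathbb C^{3\times3}$ lies on the sphere of radius $\sqrt3$. Its geodesics are the curves $Ue^{itH}$ with $H$ Hermitian and traceless. For such $H$ we have $\operatorname{tr}H^4=\frac12(\operatorname{tr}H^2)^2$, so these curves have curvature $1/\sqrt2$. Rescaling gives $\kappa=\sqrt{3/2}$.

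The submanifold $\{UU^T:U\in SU(3)\}\cong SU(3)/SO(3)$ is a component of the fixed set of transposition, so it is totally geodesic in $SU(3)$. It lies in the space of complex symmetric matrices, which has real dimension $12$. These two embeddings are classical; compare [N].

### Lower bounds

All the manifolds in Theorem B have dimension at least $3$. Each has total mod 2 Betti number $4$; in case 2 this follows from the Gysin sequence, since $l>q$. By Theorem A, none of them admits an immersion into a unit ball with $\kappa<\sqrt{3/2}$. ∎

**Remark.** For $q=1$, a Clifford system exists for every $l=p+1$, and $S^p\times S^1$ covers the resulting bundle $M$. So Theorem A and Proposition 9 also recover the theorem of Chodosh and Li, in the same range $N\ge2p+4$.
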